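\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{A Lyapunov function for a model of\\ amorphous thin-film growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

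\begin{abstract}
We give a short proof of the theorem of Bl\"omker and Hairer on stationary
mild solutions of a stochastic equation for the growth of amorphous films.
It rests on an explicit Lyapunov function for the spectral Galerkin
approximations, whose bounds do not depend on the dimension even for
space-time white noise. No estimate on the stochastic convolution is needed,
and one computation covers both the stable and the unstable case.
\end{abstract}

\section{Introduction}

This paper gives an elementary construction of stationary solutions of
\begin{equation}\label{e:main}
  \partial_t u=-\partial_x^4u+\nu\partial_x^2u-\partial_x^2(\partial_xu)^2+\xi\;,
  \qquad x\in[0,L]\;,
\end{equation}
with periodic or Neumann boundary conditions. Here $\nu\in\R$, and $\xi$ is a
Gaussian noise that is white in time and may also be white in space. The
unknown $u$ is the height of a growing amorphous film (see \cite{RLH}),
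measured from its spatial mean. The linear part of \eqref{e:main} is strictly
negative exactly when $\nu$ exceeds a critical value $\nu_c<0$. This is the
\emph{stable case}, and $\nu\le\nu_c$ is the \emph{unstable case}.

Bl\"omker and Hairer \cite{BH} proved that the invariant measures of the
Galerkin approximations of \eqref{e:main} are tight, and that each of their
accumulation points is the one-time law of a stationary mild solution. The
difficulty is that It\^o's formula for $\|u\|^2$ contains the trace of the
covariance of the noise, which may be infinite. They therefore subtract the
stochastic convolution from $u$ and apply Gronwall's lemma to the difference.
The resulting random factor is not integrable, which leads them to work with
logarithmic moments.

Later work refines this decomposition by damping the stochastic convolution.
Bl\"omker, Flandoli and Romito \cite{BFR} work with damped convolutions in
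their study of Markov solutions of \eqref{e:main}, for which they obtain
invariant measures in the absence of the instability. The simplest route to
moment bounds that we know is that of Es-Sarhir and Stannat \cite{ES}, which
builds on \cite{FG,DD}. They choose a random damping rate from a pathwise
estimate of the convolution and deduce, for a strictly negative linear part,
that a given stationary solution has all polynomial moments. For the Burgers
equation with rough noise, Gaussian tails were recently obtained in
\cite{DJP,BFZ} by means of the Bou\'e--Dupuis formula.

We leave the equation as it is and modify the energy instead. We replace
$\frac12\|u\|^2=\frac12\sum u_k^2$, where the $u_k$ are the Fourier
coefficients of $u$, by a function of the form
\[
  V(u)=\sum_k\int_0^{u_k}\frac{r^7}{a_k^6+r^6}\,dr\;,\qquad a_k\approx\eps k^{-9/5}\;,
\]
which all but ignores the $k$th mode while $|u_k|\ll a_k$. The thresholds
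$a_k$ decay more slowly than the size $k^{-2}$ of the fluctuations caused by
the noise, and this removes the divergence of the It\^o correction. They decay
fast enough for $u-\nabla V(u)$ to be small in $H^{5/4}$ for \emph{every} $u$,
so the usual cancellation in the nonlinearity survives. The outcome is a
deterministic inequality for the generator, which gives the invariant measures
and a uniform second moment in $H^{5/4}$ at the same time. By stationarity,
this moment is all that is needed to pass to the limit. Thus the proof uses no
auxiliary process, no Gaussian estimate, no Gronwall argument and no pathwise
energy bound.

We have not found this Lyapunov function in the literature, but the ideas
around it are known. The map $\nabla V$ is a smooth version of the
thresholding of coefficients used in statistics \cite{DJ}. Absorbing a small
remainder into the dissipation is also the mechanism of \cite{DD,ES}, and the
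compactness method goes back to work on the Navier--Stokes equations such as
\cite{FG}. In the unstable case we shift $u$ by a fixed profile, as \cite{BH}
do following \cite{NST,CEES}. That a parabola is formally the right profile is
pointed out in \cite{BH}. We observe that its slope only has to be
approximated in $\Lp^2$, which makes their spectral estimate for a
Schr\"odinger operator unnecessary.

Section~\ref{s:not} fixes the setting and states the theorem.
Section~\ref{s:proof} derives it from the moment bound, which is proved in
Section~\ref{s:apriori}. The profile is chosen in Section~\ref{s:cases}, the
only step of the proof in which the two cases differ.

\section{Notation and formulation of the main result}
\label{s:not}

We write $\|\cdot\|$ and $\scal{\cdot,\cdot}$ for the norm and scalar product
of $\Lp^2([0,L])$, and $\Lp^2$ for the subspace of functions with mean zero.
A prime denotes $\partial_x$. Let $\{e_k\}_{k\ge1}$ be the real trigonometric
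orthonormal basis of $\Lp^2$ for the boundary conditions at hand; in the
Neumann case, $e_k=\sqrt{2/L}\cos(k\pi x/L)$. (Other eigenbases are covered by
Remark~\ref{r:basis}.) Then $e_k''=-q_k^2e_k$, where $0<q_1\le q_2\le\dots$ and
$q_k$ is comparable to $k$. The operator $A=-\partial_x^4+\nu\partial_x^2$ has
eigenvalues $-q_k^4-\nu q_k^2$, so that $\nu_c=-q_1^2$.

We set $u_k=\scal{u,e_k}$ and define $H^s$, $s\in\R$, by the norm
$\|u\|_s^2=\sum q_k^{2s}u_k^2$. The projection onto the span of
$e_1,\dots,e_N$ is called $\Pi_N$. Every finite linear combination $v$ of the
$e_k$ satisfies
\begin{equation}\label{e:sob}
  \|v'\|\le q_1^{-1}\|v''\|\;,\qquad
  \|v'\|_{\Lp^\infty}\le\sqrt L\,\|v''\|\;,\qquad
  \|v'\|_{\Lp^4}\le C\|v\|_{5/4}\;.
\end{equation}
The second bound holds because $v'$ has a zero. The third is the Sobolev
embedding $H^{1/4}\subset\Lp^4$ on a circle, of length $2L$ in the Neumann
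case. Constants $c,C>0$ may change from line to line but never depend on $N$.

For $f\in\Lp^1([0,L])$, we define $\partial_x^2f$ by its coefficients
$-q_k^2\int_0^Lfe_k\,dx$. The $e_k$ are uniformly bounded, so
$\|\partial_x^2f\|_{-3}\le C\|f\|_{\Lp^1}$. Hence the drift
$F(u)=Au-\partial_x^2(u')^2$ maps $H^1$ into $H^{-3}$, and
\begin{equation}\label{e:lip}
  \|F(u)-F(\bar u)\|_{-3}\le C\bigl(1+\|u\|_1+\|\bar u\|_1\bigr)\|u-\bar u\|_1\;.
\end{equation}

The noise is the time derivative of a two-sided $Q$-Wiener process $W$. Our
hypothesis on $Q$ is that of \cite{BH}.

\begin{assumption}
We have $Qe_k=\alpha_ke_k$ with $0<\alpha_k\le\bar\alpha<\infty$ for all $k$.
\end{assumption}

Thus $W=\sum\sqrt{\alpha_k}\,w_ke_k$ with independent two-sided Brownian
motions $w_k$, and $W$ has continuous paths in $H^{-3}$. The $N$th Galerkin
approximation of \eqref{e:main} is the equation
\begin{equation}\label{e:gal}
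  du^N=\Pi_NF(u^N)\,dt+\Pi_N\,dW
\end{equation}
on $\Pi_N\Lp^2$. As in \cite{BH}, the boundary conditions are from now on
periodic or Neumann in the stable case, and Neumann in the unstable case. The
next statement is proved in Section~\ref{s:apriori}.

\begin{proposition}\label{p:inv}
There is an $N_0$, equal to $1$ in the stable case, with the following
property. For $N\ge N_0$, equation \eqref{e:gal} has a unique global strong
solution from every initial point and a unique invariant probability measure
$\CQ_N$, and the law of every solution tends to $\CQ_N$ in total variation.
\end{proposition}

\begin{remark}
The condition $N\ge N_0$ is not stated in \cite{BH}, but it is needed in the
unstable case. For $N=1$ the projected nonlinearity vanishes, and
\eqref{e:gal} has no invariant probability measure if $\nu\le\nu_c$. Adding
whichever $\CQ_N$ exist for $N<N_0$ affects neither the tightness of the
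sequence nor its accumulation points.
\end{remark}

We can now state the theorem of Bl\"omker and Hairer.\footnote{In \cite{BH},
the Galerkin and mild equations are displayed with the opposite sign of the
nonlinearity. The substitution $(u,W)\mapsto(-u,-W)$ exchanges the two signs.}

\begin{theorem}\label{t:main}
The sequence $\{\CQ_N\}$ is tight on $\Lp^2$. Let $\CQ$ be any of its
accumulation points. Then some probability space carries a two-sided
$Q$-Wiener process $\tilde W$ and a stationary process $u$ with paths in
$\CC(\R,H^{-3})\cap\Lp^2_\loc(\R,H^1)$ such that $u(t)$ has law $\CQ$ for
every $t\in\R$ and, almost surely, for all $t\ge t_0$,
\begin{equation}\label{e:mild}
  u(t)=e^{(t-t_0)A}u(t_0)
  -\int_{t_0}^t\partial_x^2e^{(t-s)A}\bigl(\partial_xu(s)\bigr)^2\,ds
  +\int_{t_0}^te^{(t-s)A}\,d\tilde W(s)\;.
\end{equation}
The solution is non-anticipating: for each $t$, the increments of $\tilde W$
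after time $t$ are independent of $\{u(s),\,\tilde W(s)-\tilde W(t)\}_{s\le t}$.
\end{theorem}

\section{Proof of the main result}
\label{s:proof}

The only a-priori estimate that we need is the following one. Its proof is
given in Section~\ref{s:apriori}.

\begin{theorem}\label{t:moment}
There is a constant $C$ such that
$\int\|u\|_{5/4}^2\,\CQ_N(du)\le C$ for all $N\ge N_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Balls of $H^{5/4}$ are compact in $\Lp^2$, so $\{\CQ_N\}$ is tight by
Theorem~\ref{t:moment}. Fix a subsequence along which $\CQ_N\to\CQ$ weakly.
Let $u^N$ be the stationary, non-anticipating solution of \eqref{e:gal} with
one-time law $\CQ_N$, extended together with its noise $W$ to all $t\in\R$ by
Kolmogorov's theorem. We work in the Polish spaces
$\CX=\Lp^2_\loc(\R,H^1)$ and $\CY=\CC(\R,H^{-3})$.

We first show that $\{u^N\}$ is tight on $\CX$. It suffices to do so on
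$\Lp^2(I,H^1)$ for every bounded interval $I$. By stationarity,
\begin{equation}\label{e:int}
  \E\int_I\|u^N(t)\|_{5/4}^2\,dt\le C|I|\;.
\end{equation}
Fix $k$. For $N<k$ the coefficient $u_k^N$ vanishes. For $N\ge k$, the
function $u^N_k-W_k$ has time derivative $F(u^N)_k$, so by \eqref{e:lip} and
\eqref{e:int} its expected norm in the Sobolev space $\mathrm{W}^{1,1}(I)$ is
bounded uniformly in $N$. This space embeds compactly into $\Lp^2(I)$ and the
law of $W_k$ is fixed, so $\{u_k^N\}_N$ is tight on $\Lp^2(I)$. Given
$\eta>0$, choose compact sets $K_k\subset\Lp^2(I)$ that contain $u^N_k$ with
probability at least $1-2^{-k}\eta$ for all $N$. For $R$ large, each $u^N$
then belongs to
\[
  K=\Bigl\{u:\ \int_I\|u(t)\|_{5/4}^2\,dt\le R\;,\quad u_k\in K_k\text{ for all }k\Bigr\}
\]
with probability at least $1-2\eta$. This set is totally bounded in
$\Lp^2(I,H^1)$, because each $\Pi_mK$ is, and because
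$\int_I\|u-\Pi_mu\|_1^2\,dt\le Rq_m^{-1/2}$ on $K$. Tightness follows.

By the theorems of Prokhorov and Skorokhod, along a further subsequence there
are pairs $(\bar u^N,\tilde W^N)$ on a common probability space, distributed
like $(u^N,W)$, that converge almost surely in $\CX\times\CY$ to a pair
$(\bar u,\tilde W)$. In particular $\tilde W$ is a $Q$-Wiener process.

The equation itself now provides convergence in $\CY$. Define
\[
  \Gamma(u,W)(t)=\int_0^1\Bigl(u(s)+\int_s^tF(u(r))\,dr+W(t)-W(s)\Bigr)\,ds\;.
\]
By \eqref{e:lip} and the Cauchy--Schwarz inequality,
$\Gamma\colon\CX\times\CY\to\CY$ is continuous. Integrating \eqref{e:gal} from
$s$ to $t$ and averaging over $s\in[0,1]$ gives $u^N=\Pi_N\Gamma(u^N,W)$. Set
\[
  \tilde u^N=\Pi_N\Gamma(\bar u^N,\tilde W^N)\;,\qquad u=\Gamma(\bar u,\tilde W)\;.
\]
Then $(\bar u^N,\tilde u^N,\tilde W^N)$ has the law of $(u^N,u^N,W)$ on
$\CX\times\CY\times\CY$, so almost surely $\tilde u^N(t)=\bar u^N(t)$ for
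almost every $t$. The $\Pi_N$ are contractions of $H^{-3}$ that converge to
the identity uniformly on compact sets, so $\tilde u^N\to u$ in $\CY$ almost
surely. Therefore $u(t)=\bar u(t)$ for almost every $t$. This shows that
$u\in\CX\cap\CY$ and $u=\Gamma(u,\tilde W)$, whence, almost surely,
\begin{equation}\label{e:weak}
  u(t)-u(t_0)=\int_{t_0}^tF(u(s))\,ds+\tilde W(t)-\tilde W(t_0)
  \qquad\text{for all }t\ge t_0\;.
\end{equation}
The finite-dimensional distributions of $(u^N,W)$ converge to those of
$(u,\tilde W)$. Hence $u$ is stationary and non-anticipating, and $u(t)$ has
law $\CQ$ for every $t$.

Finally, the $k$th coefficient of \eqref{e:weak} is a scalar linear equation
for $u_k$, forced by $d\tilde W_k$ and by the locally integrable function
$-(\partial_x^2(u')^2)_k$. Variation of constants turns it into the $k$th
coefficient of \eqref{e:mild}. This holds for all $t\ge t_0$ at once, since
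the scalar stochastic integrals are given pathwise by integration by parts.
The deterministic integral in \eqref{e:mild} converges in $H^{-3}$ because
$u\in\CX$, and so \eqref{e:mild} holds in that space.
\end{proof}

\section{A-priori estimates}
\label{s:apriori}

With $\partial_k=\partial/\partial u_k$, the generator of \eqref{e:gal} is
\[
  \CG_NV(u)=\scal{\nabla V(u),F(u)}+\frac12\sum_{k\le N}\alpha_k\,\partial_k^2V(u)\;.
\]
Both results left unproved so far are consequences of the following theorem.

\begin{theorem}\label{t:lyap}
There are $c,C>0$ and $N_0$, with $N_0=1$ in the stable case, such that for
every $N\ge N_0$ some smooth function $V\ge0$ on $\Pi_N\Lp^2$ satisfies
\begin{equation}\label{e:lyap}
  c\|u\|^2-C\le V(u)\le\|u\|^2+C\qquad\text{and}\qquad
  \CG_NV(u)\le C-c\|u\|_{5/4}^2\;.
\end{equation}
\end{theorem}

The function $V$ is centred at a profile $\Phi$ provided by the next lemma,
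which is proved in Section~\ref{s:cases}.

\begin{lemma}\label{l:shift}
There are $\gamma\in(0,1)$, $\delta>0$, $N_0\ge1$ and $\Phi\in\Pi_{N_0}\Lp^2$
such that
\begin{equation}\label{e:shift}
  -\nu\|v'\|^2-2\scal{v''v',h'}\le(1-\gamma)\|v''\|^2
\end{equation}
for all finite linear combinations $v,h$ of the $e_k$ with
$\|h'-\Phi'\|\le\delta$. In the stable case, one can take $\Phi=0$ and $N_0=1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lyap}]
Let $N\ge N_0$ and $a_k=\eps q_k^{-9/5}$, with $\eps>0$ to be fixed below. For
$u\in\Pi_N\Lp^2$, put $y=u-\Phi$ and
\[
  V(u)=\sum_{k\le N}\int_0^{y_k}r\,\theta_k(r)\,dr\;,\qquad
  \theta_k(r)=\frac{r^6}{a_k^6+r^6}\;.
\]
Since $|s|\le1+s^6$ for all real $s$, we have
\begin{equation}\label{e:cut}
  |r-r\,\theta_k(r)|=a_k\,\frac{|r/a_k|}{1+(r/a_k)^6}\le a_k\;.
\end{equation}
The $k$th term of $V$ is thus non-negative, at most $y_k^2/2$, and at least
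$y_k^2/2-a_k|y_k|\ge y_k^2/4-a_k^2$. As $\sum a_k^2<\infty$, this gives the
bounds on $V$.

From now on $\theta_k$ stands for $\theta_k(y_k)$. We split $u=v+h$, where
\[
  v=\nabla V(u)=\sum_{k\le N}\theta_ky_ke_k\;.
\]
Then $h-\Phi=y-v$, so \eqref{e:cut} yields
\[
  \|h-\Phi\|_{5/4}^2\le\sum_{k\ge1}q_k^{5/2}a_k^2
  =\eps^2\sum_{k\ge1}q_k^{-11/10}<\infty\;.
\]
We fix $\eps$, independently of $N$ and $u$, so small that this implies
$\|h'-\Phi'\|\le\delta$. We also have $\|h\|_{5/4}\le C$. Both parts of
$\CG_NV$ will be compared with the dissipation
\[
  D=\scal{v'',y''}=\sum_{k\le N}q_k^4\,\theta_k\,y_k^2\;\ge\;\|v''\|^2\;.
\]

We start with the drift. Integrating by parts and using
$\int_0^Lv''(v')^2\,dx=0$, we get
\begin{align*}
  \scal{v,F(u)}&=\scal{v'',-u''+\nu u-(v'+h')^2}\\
  &=-D-\nu\|v'\|^2-2\scal{v''v',h'}+\scal{v'',\nu h-\Phi''-(h')^2}\;.
\end{align*}
By \eqref{e:sob} and $\|h\|_{5/4}\le C$, the last term is at most $C\|v''\|$.
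Lemma~\ref{l:shift} therefore gives
\begin{equation}\label{e:drift}
  \scal{v,F(u)}\le-\gamma D+C\sqrt D\;.
\end{equation}

We turn to the It\^o correction. Here
$\partial_k^2V=\theta_k+6\theta_k(1-\theta_k)\le7\theta_k$. Let
$M=7\bar\alpha/\gamma$. The sum of $\theta_k$ over the modes with
$q_k^4y_k^2\ge M$ is at most $D/M$. Every other mode satisfies
\[
  \theta_k\le\frac{y_k^6}{a_k^6}\le\frac{M^3}{q_k^{12}a_k^6}
  =\frac{M^3}{\eps^6}\,q_k^{-6/5}\;,
\]
which is summable in $k$. Consequently
\begin{equation}\label{e:ito}
  \frac12\sum_{k\le N}\alpha_k\,\partial_k^2V
  \le\frac{7\bar\alpha}2\Bigl(\frac DM+C\Bigr)\le\frac\gamma2D+C\;.
\end{equation}

Adding \eqref{e:drift} and \eqref{e:ito} gives $\CG_NV\le C-\gamma D/4$. Since
$\|u\|_{5/4}\le\|v\|_{5/4}+\|h\|_{5/4}\le C\sqrt D+C$, the proof is complete.
\end{proof}

We combine this with Khasminskii's classical criterion
(\cite[Chapters~3 and~4]{Kh}, see also \cite{MT}). Consider a stochastic
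differential equation in $\R^N$ with smooth drift, constant invertible
diffusion matrix and generator $\CG$. Suppose that some $\CC^2$ function
$V\ge0$ satisfies $V\to\infty$ and $\CG V\to-\infty$ at infinity. Then the
strong solutions are global, there is a unique invariant probability measure,
and the law of every solution converges to it in total variation.

\begin{proof}[Proof of Proposition~\ref{p:inv} and Theorem~\ref{t:moment}]
The criterion applies to \eqref{e:gal} by \eqref{e:lyap}, and this is the
proposition. Now let $u^N$ start at $0$. It\^o's formula, localised at the
exit times from large balls, gives together with \eqref{e:lyap} and $V\ge0$
\[
  \frac cT\int_0^T\E\min\bigl(\|u^N(t)\|_{5/4}^2,R\bigr)\,dt\le C+\frac{V(0)}T
\]
for all $T,R>0$. Letting first $T\to\infty$ and then $R\to\infty$ proves the
theorem.
\end{proof}

\begin{remark}
Although Theorem~\ref{t:main} does not require it, $V$ also bounds
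non-stationary solutions uniformly in $t$ and $N$, a question raised in
\cite{BH}. Indeed $\|v\|\le\|u-\Phi\|$, so for a small $\kappa>0$ independent
of $N$,
\[
  \CG_Ne^{\kappa V}
  \le\kappa e^{\kappa V}\Bigl(\CG_NV+\frac{\kappa\bar\alpha}2\|v\|^2\Bigr)
  \le\kappa e^{\kappa V}(C-cV)\le C-e^{\kappa V}\;.
\]
Hence $\E e^{\kappa V(u^N(t))}\le e^{-t}\,\E e^{\kappa V(u^N(0))}+C$. It
follows that $\int e^{c\|u\|^2}\CQ_N(du)\le C$, and the same bound holds
for $\CQ$.
\end{remark}

\section{The stable and the unstable case}
\label{s:cases}

It remains to choose $\Phi$. Set $\sigma=0$ in the stable case and
$\sigma=\nu$ in the unstable case. The profile will approximate the parabola
with slope $\sigma x$.

\begin{proof}[Proof of Lemma~\ref{l:shift}]
In both cases $\beta=\max(\sigma-\nu,0)/q_1^2$ is less than $1$, and
\[
  -2\int_0^Lv''v'\,\sigma x\,dx=\sigma\|v'\|^2\;.
\]
This is trivial for $\sigma=0$. Otherwise it is an integration by parts, with
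no boundary term because of the Neumann conditions. By \eqref{e:sob}, the
left-hand side of \eqref{e:shift} is therefore
\[
  (\sigma-\nu)\|v'\|^2-2\scal{v''v',h'-\sigma x}
  \le\bigl(\beta+2\sqrt L\,\|h'-\sigma x\|\bigr)\|v''\|^2\;.
\]
Let $\gamma=(1-\beta)/2$ and $\delta=\gamma/(4\sqrt L)$. Choose a finite
linear combination $\Phi$ of the $e_k$ with $\|\Phi'-\sigma x\|\le\delta$. In
the stable case $\Phi=0$ will do. In the unstable case such a $\Phi$ exists
because the $e_k'$ are non-zero multiples of the functions $\sin(k\pi x/L)$,
whose span is dense in $\Lp^2([0,L])$. If $\|h'-\Phi'\|\le\delta$, the last
bracket is then at most $\beta+4\sqrt L\,\delta=1-\gamma$.
\end{proof}

\begin{remark}\label{r:basis}
In \cite{BH}, $\{e_k\}$ is introduced as an orthonormal eigenbasis of $A$. An
eigenvector of $A$ can mix two different wave numbers $q,\tilde q$ only if
$q^2+\tilde q^2=-\nu$. This concerns exceptional unstable values of $\nu$ and
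finitely many basis vectors, say among the first $k_0$. To cover such a basis,
take $N_0\ge k_0$ and set $\theta_k\equiv1$ for $k\le k_0$. Then
\eqref{e:cut} still holds,
$D=\|\Pi_{k_0}y\|_2^2+\sum_{k_0<k\le N}q_k^4\theta_ky_k^2$ still dominates
$\|v''\|^2$, and the first $k_0$ modes add at most $k_0\bar\alpha/2$ to
\eqref{e:ito}. The rest of the proof is unchanged.
\end{remark}

\end{document}
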